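\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\otn}{\omega_{\mathrm{tn}}}
\newcommand{\oc}{\omega_{\mathrm{c}}}

\begin{document}

\title{Existence of radially and azimuthally excited states of all orders
in a soliton system of vortex and Q-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar soliton system in which a vortex and a Q-ball are coupled
by an Abelian gauge field. Its excited states have so far been known only
numerically. We prove that for any nonzero winding number $N$ of the vortex,
any winding number $K$ of the Q-ball, and any $n\ge0$, there is a solution with
exactly $n$ radial nodes at almost every phase frequency in an interval
$(\omega_*,m)$. If the gauge coupling exceeds an explicit value, this holds at
every frequency between the thin-wall frequency and the scalar mass $m$. We
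obtain upper and lower energy bounds of order $n^2$ at fixed $K$ and of order
$|K|$ at fixed $n$. We also give the thin-wall frequency in exact parametric
form and show that, at weak coupling, states of all orders exist below it.
\end{abstract}

\section{Introduction}\label{sec:I}

In a $(2+1)$-dimensional Maxwell theory, the electrostatic energy of a net
charge diverges logarithmically. A planar soliton must therefore be neutral,
although it may contain separated charges and an electric field. Loginov
\cite{L18} found numerically a soliton of this kind. It consists of an
Abrikosov--Nielsen--Olesen vortex \cite{ANO} and a Q-ball \cite{Coleman} that
carry opposite charges.

Q-balls have radial and azimuthal excitations \cite{VW}, and Loginov and
Gauzshtein \cite{LG} computed such excitations of the vortex-Q-ball system.
For $N=1$ they obtained states with up to ten nodes and states with several
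values of $K$, and observed that the energy grows quadratically with the number
of nodes $n$. They argued heuristically that $n$ is unbounded, in contrast to
the three-dimensional gauged Q-ball \cite{LG3}. They also expanded the
thin-wall frequency $\otn$ in the ratio of the two charges and identified it
with the lowest possible frequency. Related screened Q-balls in three dimensions
were studied in Refs.~\cite{IO,FL,HRRV}. In particular, Ref.~\cite{HRRV} found
that the frequency of a Proca Q-ball need not be monotonic in its radius.

Existence theorems are available for neighbouring models. They cover gauged
Q-balls and spinning solutions of Klein--Gordon--Maxwell(--Proca) systems
without a Higgs vortex \cite{BF,DMP}, and a vortex coupled to a neutral scalar
\cite{SH}. Ungauged spinning Q-balls on a finite disc were recently treated in
Ref.~\cite{BM}. Solutions with a prescribed number of nodes are known for a
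single scalar equation \cite{nodal} and for the Schr\"odinger--Poisson--Slater
equation with a power nonlinearity \cite{Ianni}. We know of no existence proof
for the vortex-Q-ball system, even in its unexcited state.

In the present paper, we prove that states with arbitrary $N\ne0$, $K$, and $n$
exist on the whole plane for almost every $\omega\in(\omega_*,m)$
(Theorem~\ref{th:3}). No frequency below an explicit value $\oc$, proportional
to the gauge coupling, is exceptional. The threshold $\omega_*$ never exceeds
$\otn$. It equals $\otn$ at strong coupling and is strictly smaller at weak
coupling (Theorem~\ref{th:2}), so $\otn$ is not in general the lowest
frequency. The energy of every state is at least of order $1+n^2+|K|$
(Theorem~\ref{th:1}). Outside a set of frequencies of small measure, there are
states with energy at most of order $(n+1)(n+1+|K|)$.

Several ingredients of the proof are borrowed. We eliminate the electric
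potential as Benci and Fortunato do \cite{BF} and use the monotonicity trick of
Struwe and Jeanjean \cite{SJ}. The idea of combining a descent that creates no
zeros with a topological argument comes from the heat-flow method of
Refs.~\cite{CMT,WW,Ianni}. Our descent is a proximal gradient step \cite{CW},
and our trial families are modelled on polynomial sweepouts \cite{Guth}. The
main additional observation is that this step creates no sign changes
\emph{above a fixed amplitude} either. This keeps nodes from vanishing or
escaping to infinity.

The paper is organized in the following way. Section~\ref{sec:II} introduces the
model and the ansatz. Section~\ref{sec:III} gives the variational formulation
and the bounds obeyed by all solutions. Section~\ref{sec:IV} treats the
threshold frequency in the thin-wall, strong-coupling, and weak-coupling
regimes. Section~\ref{sec:V} constructs the excited states. We set $\hbar=c=1$
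and measure all quantities in a fixed unit of mass.

\section{The model and the ansatz}\label{sec:II}

The model of Refs.~\cite{L18,LG} has the Lagrangian density
\begin{equation}
\mathcal L=-\tfrac14F_{\alpha\beta}F^{\alpha\beta}
+(D_\alpha\phi)^*D^\alpha\phi+(D_\alpha\chi)^*D^\alpha\chi-V(|\phi|)-U(|\chi|),
\end{equation}
where $D_\alpha\phi=(\partial_\alpha+ieA_\alpha)\phi$,
$D_\alpha\chi=(\partial_\alpha+iqA_\alpha)\chi$, and
\begin{equation}
V(f)=\frac\lambda2(f^2-v^2)^2,\qquad
U(\sigma)=m^2\sigma^2-\frac g2\sigma^4+\frac h3\sigma^6 .
\end{equation}
All parameters are positive, and $3g^2<16m^2h$. We put
\begin{equation}
\tau=\frac qe,\qquad
\omega_0^2=\min_{\sigma>0}\frac{U(\sigma)}{\sigma^2}=m^2-\frac{3g^2}{16h}>0 .
\end{equation}

For integers $N\ne0$ and $K$, we take
\begin{equation}
\phi=f(r)\exp(iN\theta),\quad \chi=\sigma(r)\exp(iK\theta-i\omega t),\quad
A^0=\frac{\omega}{q}w(r),\quad A^i=\frac{\epsilon_{ij}x_j}{er^2}a(r).
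\end{equation}
In the notation of Ref.~\cite{LG}, $f=vF$ and $w=\tau a_0/(\omega r)$. With
$\mu=\omega^2$ and $\Delta=\partial_r^2+r^{-1}\partial_r$, the field equations
become
\begin{subequations}\label{eqs}
\begin{align}
\Delta w&=2e^2f^2w-2q^2\sigma^2(1-w),\label{eqw}\\
a''-a'/r&=2e^2\left[(N+a)f^2+\tau(K+\tau a)\sigma^2\right],\label{eqa}\\
\Delta f&=\left[(N+a)^2r^{-2}-\mu\tau^{-2}w^2+\lambda(f^2-v^2)\right]f,
\label{eqf}\\
\Delta\sigma&=\left[(K+\tau a)^2r^{-2}-\mu(1-w)^2+m^2-g\sigma^2+h\sigma^4
\right]\sigma.\label{eqsig}
\end{align}
\end{subequations}
They depend only on $\omega^2$, so we assume $\omega>0$. An \emph{$n$-node
soliton} is a finite-energy solution for which the fields are smooth on the
plane, $f>0$ for $r>0$, $\sigma$ has exactly $n$ zeros in $(0,\infty)$, and
\begin{equation}\label{bc}
f\to v,\qquad a\to-N,\qquad \sigma\to0,\qquad rw\to0\qquad(r\to\infty).
\end{equation}
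Smoothness includes the conditions at the origin imposed in Ref.~\cite{LG}.
The zeros of $\sigma$ in $(0,\infty)$ are simple, by uniqueness for
Eq.~\eqref{eqsig}.

An integral without a measure is taken over the plane, $d^2x=2\pi r\,dr$, and
$\|\cdot\|$ is the $L^2$ norm. For $p=(f,\sigma)$, define
\begin{align}
\mathcal S(p,a)&=\int\Big[\frac{a'^2}{2e^2r^2}+f'^2+\sigma'^2
+\frac{(N+a)^2f^2+(K+\tau a)^2\sigma^2}{r^2}+V+U\Big],\\
\mathcal I(p,w)&=\int\Big[\frac{w'^2}{2q^2}+\tau^{-2}f^2w^2+\sigma^2(1-w)^2\Big].
\end{align}
The energy is $E=\mathcal S+\mu\mathcal I$, and the Noether charge of $\chi$ is
$Q=2\omega\int(1-w)\sigma^2$.

\section{General properties of the vortex-Q-ball system}\label{sec:III}

We fix $N$ and an interval $0<\omega_1\le\omega\le\omega_2<m$, and write
\begin{equation}
\mu_i=\omega_i^2,\qquad \delta^2=\frac{m^2-\mu_2}{g},\qquad
\varkappa^2=\frac{g^2}{4h}.
\end{equation}
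Positive constants $c$ and $C$ may depend on the parameters of the model, on
$N$, and on this interval. They do not depend on $n$ or $K$ unless we say so.

\subsection{The reduced functional}\label{sec:red}

Let $H_j$ be the space of real radial functions with
$\int(u'^2+j^2u^2/r^2+u^2)<\infty$, that is, with
$u\exp(ij\theta)\in H^1(\mathbb R^2)$. Let $Y$ be the space with
$\int(b'^2+b^2)/r^2<\infty$. We shall use the inequalities
\begin{equation}\label{radial}
r\,u(r)^2\le C\int(u'^2+u^2),\qquad |b(r)|\le Cr\,\|b'/r\|,
\end{equation}
and the compactness of the embedding $H_0\subset L^4$ \cite{Strauss}. The
second inequality follows from $b(0)=0$ and the Cauchy--Schwarz inequality.
Choose a smooth function $0\le\eta(r)\le1$ that equals $0$ for $r\le1$ and $1$
for $r\ge2$, and set
\[
X=\{p=(f,\sigma):\ f\in v\eta+H_N,\ f\ge0,\ \sigma\in H_K\}.
\]

For $p\in X$, the functional $\mathcal S$ is quadratic in $a\in-N\eta+Y$, and
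$\mathcal I$ is quadratic in $w\in H_0$. Both are coercive, because $f\ge v/2$
outside a disc, while inside it we may use \eqref{radial} for $a$ and the
Poincar\'e inequality for $w$. Their coefficients depend continuously on $p$.
Hence they have unique minimizers $a[p]$ and $w[p]$, which are continuous in
$p$, are even in $\sigma$, and solve Eqs.~\eqref{eqa} and \eqref{eqw}. We
denote the minima by $S(p)$ and $I(p)$ and introduce the continuous functional
\begin{equation}
F_\mu(p)=S(p)-\mu I(p).
\end{equation}

Truncating $w$ to $[0,1]$ does not increase $\mathcal I$. Truncating $a$ to the
convex hull of $\{0,-N,-K/\tau\}$ does not increase $\mathcal S$. Therefore
\begin{equation}\label{trunc}
0\le w[p]\le1,\qquad |N+a[p]|\le|N|+|K|/\tau .
\end{equation}
Testing Eq.~\eqref{eqw} with $w$ gives
\begin{equation}\label{Iid}
I(p)=\int(1-w)\sigma^2\le\|\sigma\|^2 .
\end{equation}
We shall also need the algebraic identity
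\begin{equation}\label{square}
\tau^{-2}f^2w^2+\sigma^2(1-w)^2=W+(\tau^{-2}f^2+\sigma^2)(w-w_0)^2,
\end{equation}
where
\[
W=\frac{f^2\sigma^2}{f^2+\tau^2\sigma^2},\qquad
w_0=\frac{\tau^2\sigma^2}{f^2+\tau^2\sigma^2}.
\]

Suppose that $p\in X$, $a\in-N\eta+Y$, and $w\in H_0$ solve Eqs.~\eqref{eqs} on
$(0,\infty)$. Then $\phi$, $\chi$, and $A^\alpha$ belong to $H^1_{\rm loc}$;
for $A^i$ this follows from Hardy's inequality. A point of the plane has zero
capacity, so the field equations hold weakly across the origin. They are
elliptic, since $\partial_iA^i=0$, and the usual bootstrap shows that the
fields are smooth.

At infinity, each of $u=\sigma$, $w$, $(N+a)/r$, $f-v$ tends to zero by
\eqref{radial}. Taken in this order, each satisfies an equation
$\Delta u=Pu+O(\exp(-\epsilon r))$ for large $r$, with $P$ bounded and larger
than a positive constant. By comparison, all four functions decay
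exponentially, and so do their derivatives. Thus \eqref{bc} holds. By
convexity, $a=a[p]$ and $w=w[p]$. Finally, $f>0$ for $r>0$, since a zero of
$f\ge0$ would be a double zero.

Conversely, \eqref{radial} and the finiteness of the energy place every soliton
in these spaces. For a soliton, therefore,
\begin{equation}\label{EQ}
Q=2\omega I,\qquad E=F_\mu+2\mu I=F_\mu+\omega Q .
\end{equation}

\subsection{Pointwise bounds}

At a nonzero local maximum of $|\sigma|$, Eq.~\eqref{eqsig} gives
$g\sigma^2-h\sigma^4\ge m^2-\mu+(K+\tau a)^2/r^2$. At every such point,
\begin{equation}\label{peak}
\delta^2<\sigma^2<g/h,\qquad |K+\tau a|\le\varkappa r .
\end{equation}
In the same way, Eq.~\eqref{eqf} gives $f^2\le v^2+m^2/(\lambda\tau^2)$
everywhere.

Next, for $0<\vartheta<1$ there is a radius $R_\vartheta$, depending on $K$ but
not on the soliton, such that
\begin{equation}\label{flow}
f(r)\ge\vartheta v\qquad(r\ge R_\vartheta).
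\end{equation}
To see this, take a disc with centre $x_0$. Let $\Lambda$ be its first Dirichlet
eigenvalue and $\psi$ the eigenfunction, with $\psi(x_0)=\max\psi=1$. By
\eqref{trunc}, we have $\Lambda+(N+a)^2/r^2<\lambda v^2(1-\vartheta^2)$ on the
disc if first its radius and then $|x_0|$ are chosen large. The ratio $f/\psi$
has its minimum at an interior point $x_1$, where $\Delta f\ge-\Lambda f$.
Equation~\eqref{eqf} then gives $f(x_1)>\vartheta v$, and
$f(x_0)\ge f(x_1)/\psi(x_1)\ge f(x_1)$.

\subsection{Lower bounds on the energy and the charge}

Let $\rho_1<\dots<\rho_n$ be the nodes of a soliton, and put $\rho_0=0$ and
$\rho_{n+1}=\infty$. Let $\mathcal D_j$ be the region $\rho_j<r<\rho_{j+1}$, and
let $s_j\ge\rho_j$ be a radius at which $|\sigma|$ is largest on its closure.
Multiplying Eq.~\eqref{eqsig} by $\sigma$ and integrating gives
\begin{equation}\label{nodalid}
\int_{\mathcal D_j}\sigma'^2\le\varkappa^2\int_{\mathcal D_j}\sigma^2 .
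\end{equation}
If $d_j=\rho_{j+1}-\rho_j$ is finite, then
$r\sigma(r)^2\le d_j\int_r^{\rho_{j+1}}\sigma'^2s\,ds$, and hence
$\int_{\mathcal D_j}\sigma^2\le d_j^2\int_{\mathcal D_j}\sigma'^2$. It follows
that $d_j\ge1/\varkappa$ and $s_j\ge\rho_j\ge j/\varkappa$. From \eqref{peak}
and \eqref{nodalid},
\begin{equation}\label{lobe}
(1+\varkappa^2)\int_{\mathcal D_j}\sigma^2\ge\int_{\mathcal D_j}|(\sigma^2)'|
\ge2\pi\delta^2s_j .
\end{equation}
Since $E\ge\omega_0^2\|\sigma\|^2$, we obtain $E\ge cn^2$ and $s_n\le CE$.
Moreover, $W\ge c\sigma^2$ for $r\ge R_{1/2}$, and $Q\ge2\omega\int W$ by
\eqref{square}. Summing \eqref{lobe} over the regions with $\rho_j\ge R_{1/2}$
gives $Q\ge cn^2-C_K$, where $C_K$ depends on $K$.

To bound $K$, put $b=N+a$. Pair the magnetic energy with $V$, and $f'^2$ with
$b^2f^2/r^2$, as in the Bogomolny argument. This gives
\[
E\ge c\int_0^\infty\left|\left[b(v^2-f^2)\right]'\right|dr
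\ge c\sup_r|b|\,|v^2-f^2| .
\]
Taking $r=0$ shows that $E\ge c$. On $[s_n,s_n+1]$, the magnetic energy bounds
the oscillation of $b$ by $C\sqrt{E(s_n+1)}\le CE$. The term $b^2f^2/r^2$ shows
that this interval contains a point at which $|b|f\le CE$. At this point either
$f\ge v/2$ or $v^2-f^2\ge3v^2/4$, and in both cases $|b|\le CE$. Hence
$|b(s_n)|\le CE$, and \eqref{peak} yields
$|K|\le\varkappa s_n+\tau|b(s_n)|+\tau|N|\le CE$. We have proved the following.

\begin{theorem}\label{th:1}
Every $n$-node soliton with $\omega\in[\omega_1,\omega_2]$ satisfies
\[
E\ge c\,(1+n^2+|K|),\qquad Q\ge c\,n^2-C_K .
\]
In particular, at fixed $K$ the number of nodes is at most $O(1+Q^{1/2})$.
\end{theorem}

\section{The threshold frequency and its extreme regimes}\label{sec:IV}

Far from the origin, a ring of Q-ball matter is almost a plane layer. We call a
\emph{layer} a pair of nonnegative Lipschitz functions $(f,\sigma)$ on an
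interval $[0,\ell]$ that equals $(v,0)$ at both ends. Put
\begin{equation}
S_1=\int_0^\ell(f'^2+\sigma'^2+V+U)\,dx,\qquad
I_1=\inf_w\int_0^\ell\Big[\frac{w'^2}{2q^2}+\tau^{-2}f^2w^2
+\sigma^2(1-w)^2\Big]dx,
\end{equation}
with no boundary condition on $w$. We define three frequencies by
\begin{equation}\label{freq}
\omega_*^2=\inf\frac{S_1}{I_1},\qquad
\otn^2=\inf_{f,\sigma>0}\frac{V(f)+U(\sigma)}{W(f,\sigma)},\qquad
\oc^2=\frac{128\,q^2v^2}{16+27\tau^2}.
\end{equation}
The first infimum is over all layers of all lengths with $\sigma\not\equiv0$,
and the second is over pairs of numbers. Since $I_1\le\int\sigma^2dx$, we have
$\omega_*\ge\omega_0$. By \eqref{square}, $I_1\ge\int W\,dx$. Layers with a long
constant plateau therefore give $\omega_*\le\otn$.

First, we consider the thin-wall regime. For $f=v$ and small $\sigma$,
\[
\frac{V+U}{W}=m^2+\Big(\frac{m^2\tau^2}{v^2}-\frac g2\Big)\sigma^2+O(\sigma^4).
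\]
Thus $\otn\le m$, with strict inequality if $gv^2>2m^2\tau^2$. Suppose that
$\otn<m$. Along a minimizing sequence for
$(V+U)/W=(V+U)(\sigma^{-2}+\tau^2f^{-2})$, the term $U/\sigma^2$ confines
$\sigma$ to a compact subset of $(0,\infty)$. The terms $\tau^2U/f^2$ and
$V/\sigma^2$ then confine $f$ in the same way. The infimum is therefore
attained, and so $\otn>\omega_0$. This inequality is trivially true also when
$\otn=m$.

Put $s=\sigma^2$, $y=f^2$, and $\Omega=\otn y/(y+\tau^2s)$. At the minimum, the
function $V+U-\otn^2W$ vanishes together with its gradient:
\begin{equation}\label{hom}
\partial_sU=\Omega^2,\qquad \lambda(y-v^2)=\tau^2\Omega^2s^2/y^2,\qquad
V+U=\otn^2W .
\end{equation}
These conditions are equivalent to the algebraic thin-wall system of
Ref.~\cite{LG}. Every root of that system satisfies $\omega^2=(V+U)/W$, so
$\otn$ is its lowest frequency. The function $W$ is homogeneous of degree one
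in $(s,y)$. Hence $V+U=s\,\partial_sU+y\,\partial_yV$, which reads
$\lambda(y^2-v^4)=gs^2-4hs^3/3$. The system is then solved in terms of the
single parameter $s$:
\begin{equation}\label{param}
\begin{gathered}
\Omega^2=m^2-gs+hs^2,\qquad
y=\Big[v^4+\frac{s^2(3g-4hs)}{3\lambda}\Big]^{1/2},\\
\tau^2=\frac{y^2(3g-4hs)}{3(y+v^2)\Omega^2},\qquad
\otn=\Omega\Big(1+\frac{\tau^2s}{y}\Big).
\end{gathered}
\end{equation}
Expansion about $s=3g/(4h)$ gives
$\otn=\omega_0[1+3g\tau^2/(8hv^2)+O(\tau^4)]$, in agreement with
Ref.~\cite{LG}.

Next, we consider strong coupling. Differentiation of $w_0$ gives
\[
|\partial_fw_0|=\frac{2w_0(1-w_0)}{f}\le\frac1{2f},\qquad
|\partial_\sigma w_0|=\frac{2\tau w_0^{1/2}(1-w_0)^{3/2}}{f}
\le\frac{3\sqrt3\,\tau}{8f}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{w0}
\frac{w_0'^2}{2q^2}\le\frac{v^2}{\oc^2f^2}\,(f'^2+\sigma'^2).
\end{equation}
Replacing $f$ by $\max(f,v)$ in a layer does not increase $S_1$ or decrease
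$I_1$. For $f\ge v$, the trial function $w=w_0$ gives
\[
I_1\le\oc^{-2}\int(f'^2+\sigma'^2)\,dx+\otn^{-2}\int(V+U)\,dx .
\]
Hence $\omega_*\ge\min(\otn,\oc)$.

Finally, we consider weak coupling, $e\to0$ at fixed $\tau$. Let $f=v$, and let
$\sigma$ be a trapezoid of height $(3g/4h)^{1/2}$ with a plateau of length
$L\ge1$ and sides of unit width. With $\Sigma=\int\sigma^2dx$, we have
$\Sigma\le CL$ and $S_1/\Sigma\le\omega_0^2+C/L$, where $C$ does not depend on
$e$. For any $w$, the number $w_{\max}=\max|w|$ satisfies
\[
w_{\max}^2\le\int_0^\ell\Big(\frac{w^2}{\ell}+2|ww'|\Big)dx
\le\beta\int_0^\ell\Big(\frac{w'^2}{2q^2}+\frac{v^2w^2}{\tau^2}\Big)dx,\qquad
\beta=\frac{\tau^2}{v^2\ell}+\frac{\sqrt2\,\tau^2e}{v}.
\]
Minimizing $w_{\max}^2/\beta+\Sigma(1-w_{\max})_+^2$ gives
$I_1\ge\Sigma/(1+\beta\Sigma)$. We pad the layer with vacuum and let
$\ell\to\infty$. The result is $\omega_*^2\le(\omega_0^2+C/L)(1+CeL)$, and we
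choose $L=e^{-1/2}$. These estimates are collected in the next theorem.

\begin{theorem}\label{th:2}
The frequencies \eqref{freq} satisfy $\omega_0\le\omega_*\le\otn\le m$ and
$\otn>\omega_0$. If $gv^2>2m^2\tau^2$, then $\otn<m$. Whenever $\otn<m$, it is
given by \eqref{param} for some $s>0$. If $\oc\ge\otn$, then $\omega_*=\otn$.
As $e\to0$ at fixed $\tau$, we have $\omega_*=\omega_0+O(\sqrt e\,)$, whereas
$\otn$ does not change.
\end{theorem}

\section{Construction of the excited states}\label{sec:V}

We now assume $\omega_*<\omega_1<\omega_2<m$ and fix $K$ and $n$. For $d\ge0$,
let $z_d(\sigma)$ be the supremum of the number of points
$0<r_1<r_2<\cdots$ at which $|\sigma|>d$ and the signs of $\sigma$ alternate.
By \eqref{peak}, an $n$-node soliton has $z_0=z_\delta=n+1$.

\subsection{A descent that creates no sign changes}

We first bound $I$ from below by its linearization. Let $p$ and
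$\tilde p=p+u$ belong to $X$, with $u=(u_1,u_2)$. Write $w=w[p]$,
$\tilde w=w[\tilde p]=w+\zeta$, and
\[
I'_p(u)=2\int\left[\tau^{-2}w^2fu_1+(1-w)^2\sigma u_2\right].
\]
The functional $\mathcal I$ is convex in $p$ and quadratic in $w$, so
\[
I(\tilde p)\ge I(p)+\int(\tau^{-2}f^2+\sigma^2)\zeta^2
+2\int\left[\tau^{-2}\tilde w^2fu_1+(1-\tilde w)^2\sigma u_2\right].
\]
By \eqref{trunc}, the last term differs from $I'_p(u)$ by at most
$4\int|\zeta|(\tau^{-2}f|u_1|+|\sigma u_2|)$. Young's inequality gives
\begin{equation}\label{semi}
I(\tilde p)\ge I(p)+I'_p(u)-4\int(\tau^{-2}u_1^2+u_2^2).
\end{equation}

Put $M=1+4m^2(1+\tau^{-2})+\lambda v^2+g^2/h$. The functions $V(f)+Mf^2$ and
$U(\sigma)+M\sigma^2$ then have second derivatives at least $2$. For $p\in X$,
consider on $(v\eta+H_N)\times H_K$ the functional
\begin{equation}
G_p(\tilde p)=\mathcal S(\tilde p,a[p])-\mu I(p)-\mu I'_p(\tilde p-p)
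+M\|\tilde p-p\|^2 .
\end{equation}
It is uniformly convex in the norm of $H_N\times H_K$, with a constant that
depends only on $N$, $K$, $\tau$, and a bound for $|a[p]/r|$. It therefore has
a unique minimizer $T_\mu p=\hat p=(\hat f,\hat\sigma)$. The derivative of
$G_p$ at a fixed point $\tilde p$ is continuous in $p$, so uniform convexity
makes $T_\mu$ continuous. The map $T_\mu$ commutes with $\sigma\to-\sigma$.

With $a=a[p]$ and $w=w[p]$, the minimizer satisfies
\begin{subequations}\label{EL}
\begin{align}
-\Delta\hat f+\left[(N+a)^2r^{-2}+M+\lambda(\hat f^2-v^2)\right]\hat f
&=(M+\mu\tau^{-2}w^2)f,\label{ELf}\\
-\Delta\hat\sigma+(K+\tau a)^2r^{-2}\hat\sigma+\Psi(\hat\sigma)
&=\left[M+\mu(1-w)^2\right]\sigma,\label{ELs}
\end{align}
\end{subequations}
where $\Psi(s)=(M+m^2)s-gs^3+hs^5$ is strictly increasing. Every soliton is
thus a fixed point of $T_\mu$. Testing Eq.~\eqref{ELf} with $\min(\hat f,0)$
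gives $\hat f\ge0$, so $T_\mu$ maps $X$ into itself. From \eqref{semi} and the
choice of $M$,
\begin{equation}\label{descent}
F_\mu(\hat p)+\|\hat p-p\|^2\le G_p(\hat p)\le G_p(p)=F_\mu(p).
\end{equation}

Now let $0\le d\le\delta$, so that $\Psi(d)\ge(M+\mu)d$. Let $\mathcal D$ be a
component of the set $\{r>0:\hat\sigma>d\}$. Test Eq.~\eqref{ELs} with the
function equal to $\hat\sigma-d$ on $\mathcal D$ and to zero elsewhere. The
left-hand side is strictly larger than
$\int_{\mathcal D}(M+\mu)d\,(\hat\sigma-d)$. If $\sigma\le d$ throughout
$\mathcal D$, the right-hand side is at most this quantity, which is
impossible. Hence $\sigma>d$ somewhere in $\mathcal D$. The same argument
applies to the components of $\{\hat\sigma<-d\}$. All these components are
disjoint intervals, and so
\begin{equation}\label{zero}
z_d(\hat\sigma)\le z_d(\sigma),\qquad 0\le d\le\delta .
\end{equation}

\subsection{Passage to the limit}\label{sec:comp}

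Consider sequences $p_k\in X$ and $\mu^{(k)}\to\mu$ in $[\mu_1,\mu_2]$, and put
$\hat p_k=T_{\mu^{(k)}}p_k$. Suppose that
\begin{equation}\label{PS}
\sup_kS(p_k)<\infty,\qquad \|\hat p_k-p_k\|\to0,\qquad
z_0(\hat\sigma_k)=z_\delta(\hat\sigma_k)=n+1 .
\end{equation}
We shall show that there is an $n$-node soliton $p$ of frequency $\sqrt\mu$
with
\begin{equation}\label{lsc}
I(p)\le\limsup I(p_k),\qquad F_\mu(p)\le\limsup F_{\mu^{(k)}}(p_k).
\end{equation}

We have $U\ge\omega_0^2\sigma^2$, and $V\ge\lambda v^2(f-v)^2/2$ for $f\ge0$.
Thus $\sigma_k$ and $f_k-v$ are bounded in $H_0$. By \eqref{radial},
$f_k\ge v/2$ outside a fixed disc, and $a_k/r$ is uniformly bounded, where
$a_k=a[p_k]$. The centrifugal terms in $\mathcal S$ now bound $f_k-v\eta$ in
$H_N$, $\sigma_k$ in $H_K$, and $a_k+N\eta$ in $Y$. Equation~\eqref{Iid} bounds
$w_k=w[p_k]$ in $H_0$. By \eqref{descent} and \eqref{Iid},
$S(\hat p_k)\le S(p_k)+m^2\|\hat\sigma_k\|^2$. Hence $\hat p_k$ is bounded in
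the same spaces as $p_k$.

Along a subsequence, all these functions converge weakly, and locally uniformly
on $(0,\infty)$. The sequences $p_k$ and $\hat p_k$ have the same limit $p$.
Passing to the limit in Eqs.~\eqref{eqw}, \eqref{eqa}, and \eqref{EL}, we
obtain a solution of \eqref{eqs}. By Sect.~\ref{sec:red}, it is smooth and
satisfies \eqref{bc}.

The first inequality in \eqref{lsc} follows from \eqref{Iid} and Fatou's lemma.
For the second, use \eqref{Iid} to write
$F_\mu=S-\mu\|\sigma\|^2+\mu\int w\sigma^2$. Combine $-\mu\|\sigma\|^2$ with the
mass term in $S$. Then every term is nonnegative and lower semicontinuous,
except for $-\frac g2\int\sigma^4$, which converges by the compact embedding.

It remains to count the nodes. In Eq.~\eqref{ELs}, the functions $a_k/r$ are
uniformly bounded, and $K\hat\sigma_k/r$ is bounded in $L^2$. Hence
$\Delta[\hat\sigma_k\exp(iK\theta)]$ is bounded in $L^2_{\rm loc}$. Elliptic
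estimates then show that $\hat\sigma_k\to\sigma$ uniformly on compact subsets
of $[0,\infty)$. By \eqref{radial}, the $n+1$ alternating points at which
$|\hat\sigma_k|>\delta$ stay in a fixed disc. Their limits along a subsequence
are alternating points at which $|\sigma|\ge\delta$, so $z_0(\sigma)\ge n+1$.
Pointwise convergence gives $z_0(\sigma)\le n+1$. Since the zeros of $\sigma$
are simple, there are exactly $n$ of them.

\subsection{The minimax level}

Let $\mathbb B$ be the closed unit ball in $\mathbb R^{n+1}$. Denote by
$\Gamma_\mu$ the class of continuous maps
$\gamma:\xi\mapsto(f_\xi,\sigma_\xi)$ from $\mathbb B$ to $X$ such that
\begin{equation}
\gamma(-\xi)=(f_\xi,-\sigma_\xi),\qquad z_0(\sigma_\xi)\le n+1,\qquad
F_\mu(\gamma(\xi))<-1\ \text{ for }|\xi|=1 .
\end{equation}
By \eqref{descent} and \eqref{zero}, $T_\mu\circ\gamma\in\Gamma_\mu$ whenever
$\gamma\in\Gamma_\mu$. Put $Z=\{p\in X:z_\delta(\sigma)\ge n+1\}$ and
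\begin{equation}
\Phi(\mu)=\inf_{\gamma\in\Gamma_\mu}\
\sup\{F_\mu(\gamma(\xi)):\ \gamma(\xi)\in Z\}.
\end{equation}
As $\mu$ increases, $F_\mu$ decreases and $\Gamma_\mu$ grows. Hence $\Phi$ is
nonincreasing. We claim that on $[\mu_1,\mu_2]$
\begin{equation}\label{level}
-1\le\Phi(\mu)\le C\nu,\qquad \nu=(n+1)(n+1+|K|).
\end{equation}

For the lower bound, note that $|\sigma|\le\delta$ implies $U\ge\mu\sigma^2$.
By \eqref{Iid}, $F_\mu\ge0$ for such $\sigma$. Let $\gamma\in\Gamma_\mu$. Since
$\sigma_0=0$, the set $O=\{\xi:F_\mu(\gamma(\xi))>-1\}$ is an open symmetric
neighbourhood of the origin, and $F_\mu\circ\gamma=-1$ on $\partial O$.

The Borsuk--Ulam theorem states that a continuous odd map from the boundary of
a bounded open symmetric neighbourhood of $0\in\mathbb R^{n+1}$ to
$\mathbb R^n$ has a zero \cite{Deimling}. With
$[s]=\operatorname{sgn}(s)(|s|-\delta)_+$, it gives $\xi\in\partial O$ such
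that
\begin{equation}\label{moments}
\int r^j\exp(-r)\,[\sigma_\xi]=0,\qquad j=0,\dots,n-1 .
\end{equation}
For $n=0$, any $\xi\in\partial O$ will do. We have $[\sigma_\xi]\not\equiv0$,
because $F_\mu(\gamma(\xi))<0$. If $[\sigma_\xi]$ had fewer than $n$ sign
changes, there would be a nonzero polynomial $P$ of degree less than $n$ with
$P(r)[\sigma_\xi]\ge0$. This contradicts \eqref{moments}. Thus
$\gamma(\xi)\in Z$, and $\Phi(\mu)\ge-1$.

For the upper bound, we construct an element of $\Gamma_{\mu_1}$. Since
$\omega_1>\omega_*$, there is a layer $(f_*,\sigma_*)$ of some length $\ell$
with $S_1<\mu_1I_1$. For $|t|\le1$, put $p^t=(v+|t|(f_*-v),\,t\sigma_*)$. Let
$R\ge2$ and $R_j=R+(j-1)\ell$ for $j=1,\dots,L$. Given
$(t_1,\dots,t_L)\in[-1,1]^L$, define $p\in X$ to be $p^{t_j}(r-R_j)$ on
$[R_j,R_j+\ell]$ and $(v\eta,0)$ elsewhere.

To bound $S(p)$ from above, use the trial field $a=-N\eta$. To bound $I(p)$
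from below, minimize over $w$ on each annulus separately. This gives
\begin{gather}
F_{\mu_1}(p)\le C_0+2\pi\sum_{j=1}^LR_j\,\varphi(t_j),\label{sum}\\
\varphi(t)=\Big(1+\frac\ell R\Big)S_1(p^t)
+\frac{(K-\tau N)^2t^2}{R^2}\int_0^\ell\sigma_*^2\,dx-\mu_1I_1(p^t).\notag
\end{gather}
Here $C_0$ is the contribution of the disc $r\le2$, which does not depend on
$K$. There are constants $\alpha,A,\bar R>0$ such that, for
$R\ge\bar R(1+|K|)$,
\[
\varphi(0)=0,\qquad \varphi(\pm1)\le-\alpha,\qquad \varphi(t)\le A .
\]
Choose an integer $L_0\ge1+(2A+1)/\alpha$, and set
\[
L=L_0(n+1),\qquad R=(n+1+|K|)\max(\bar R,\,L_0\ell,\,C_0+2).
\]
Then $R\le R_j\le2R$ for all $j$.

For a unit vector $y\in\mathbb R^{n+1}$, let $P_y(s)=\sum_{i=0}^ny_is^i$. This
polynomial cannot vanish at $n+1$ of the points $1,\dots,L$. By compactness,
there is therefore $\Lambda>0$ such that, for every $y$, at most $n$ of the
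numbers $|\Lambda P_y(j)|$ are smaller than one. Let $\pi_J$ denote the
projection of $\mathbb R$ onto an interval $J$, and put
\begin{equation}
t_j(\xi)=\pi_{[0,1]}(L|\xi|-j+1)\;
\pi_{[-1,1]}\big(\Lambda P_{\xi/|\xi|}(j)\big),\qquad t_j(0)=0 .
\end{equation}
These functions are continuous and odd in $\xi$. The sequence $t_j$ has at most
$n$ sign changes, so the corresponding field has $z_0\le n+1$.

At most $n+1$ entries satisfy $0<|t_j|<1$. Hence \eqref{sum} gives
$F_{\mu_1}\le C_0+4\pi AR(n+1)\le C\nu$ on $\mathbb B$. On the boundary of
$\mathbb B$, at least $L-n$ entries equal $\pm1$, and
\[
F_{\mu_1}\le C_0+2\pi R\,[2An-\alpha(L-n)]\le C_0-2\pi R<-1 .
\]
The family thus belongs to $\Gamma_{\mu_1}$, and \eqref{level} follows.

\subsection{Solutions at almost every frequency}\label{sec:ae}

The monotone function $\Phi$ is differentiable almost everywhere. Let
$\mu\in(\mu_1,\mu_2)$ be a point of differentiability, and let
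$\epsilon_k\downarrow0$. Choose $\gamma_k\in\Gamma_{\mu-\epsilon_k}$ such that
\[
F_{\mu-\epsilon_k}(\gamma_k(\xi))\le\Phi(\mu-\epsilon_k)+\epsilon_k^2
\quad\text{whenever }\gamma_k(\xi)\in Z .
\]
The map $T_\mu\circ\gamma_k$ belongs to $\Gamma_\mu$. Hence there is a point
$p_k$ in the image of $\gamma_k$ for which
\[
\hat p_k=T_\mu p_k\in Z,\qquad F_\mu(\hat p_k)\ge\Phi(\mu)-\epsilon_k^2 .
\]
By \eqref{zero} with $d=\delta$, the point $p_k$ also belongs to $Z$. Using
\eqref{descent} and $F_\mu=F_{\mu-\epsilon_k}-\epsilon_kI$, we find
\begin{equation}
\epsilon_kI(p_k)+\|\hat p_k-p_k\|^2
\le\Phi(\mu-\epsilon_k)-\Phi(\mu)+2\epsilon_k^2 .
\end{equation}
It follows that $\|\hat p_k-p_k\|\to0$ and $\limsup I(p_k)\le|\Phi'(\mu)|$. We
also have $\limsup F_\mu(p_k)\le\Phi(\mu)$, so $S(p_k)$ is bounded. Finally,
$n+1\le z_\delta(\hat\sigma_k)\le z_0(\hat\sigma_k)\le n+1$.

All the conditions \eqref{PS} hold, with $\mu^{(k)}=\mu$. By \eqref{lsc} and
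\eqref{EQ}, there is an $n$-node soliton with
\begin{equation}\label{Eup}
F_\mu\le\Phi(\mu)\le C\nu,\qquad E\le\Phi(\mu)+2\mu|\Phi'(\mu)| .
\end{equation}
Monotonicity and \eqref{level} give
$\int_{\mu_1}^{\mu_2}|\Phi'|\,d\mu\le C\nu$. By Chebyshev's inequality, the
bound on $E$ in \eqref{Eup} is at most $C\nu/\epsilon$ outside a set of
frequencies of measure at most $\epsilon$.

\subsection{Solutions at every frequency below $\oc$}

Let $\omega_*<\omega<\min(m,\oc)$, and choose the interval so that
$\omega_*<\omega_1<\omega<\omega_2<\min(m,\oc)$. By Sect.~\ref{sec:ae}, there
are $n$-node solitons $p_k$ with $\mu^{(k)}\to\omega^2$ and
$F_{\mu^{(k)}}(p_k)\le C$. In this subsection the constants may depend on $n$
and $K$, but not on $k$, and we drop the index $k$.

A soliton is a stationary point of $\mathcal S-\mu\mathcal I$ under dilations
of $r$. This gives the virial relation of Refs.~\cite{L18,LG}:
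\[
\int\frac{a'^2}{2e^2r^2}
=\int\left[V+U-\mu\tau^{-2}f^2w^2-\mu\sigma^2(1-w)^2\right].
\]
The right-hand side is therefore nonnegative, and
\begin{equation}\label{virial}
F_\mu\ge\int(f'^2+\sigma'^2)-\mu\int\frac{w'^2}{2q^2}.
\end{equation}

Choose $\vartheta\in(\omega_2/\oc,1)$ and compare the minimizer $w$ of
$\mathcal I$ with the trial function $w_0(\max(r,R_\vartheta))$. Using
\eqref{square}, \eqref{flow}, \eqref{w0}, and the upper bounds on $f$ and
$|\sigma|$, we obtain
\[
\int\frac{w'^2}{2q^2}
\le\int_{r>R_\vartheta}\frac{w_0'^2}{2q^2}
+\int_{r<R_\vartheta}(\tau^{-2}f^2+\sigma^2)
\le\frac1{\vartheta^2\oc^2}\int(f'^2+\sigma'^2)+C .
\]
Since $\mu\le\mu_2<\vartheta^2\oc^2$, inequality \eqref{virial} gives
$\|\sigma'\|\le C$.

Let $\rho$ be the largest radius at which $|\sigma|=\delta/2$. For $r\ge\rho$,
the bracket in Eq.~\eqref{eqsig} is at least $\kappa^2=3g\delta^2/4$. By
comparison,
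\[
|\sigma(r)|\le\tfrac12\delta\exp[-\kappa(r-\rho)]\qquad(r\ge\rho).
\]
Thus $\sigma$ changes by at least $\delta/4$ on $[\rho,\rho+1/\kappa]$, and
$\|\sigma'\|^2\ge2\pi\rho\kappa\delta^2/16$. Hence $\rho\le C$. Together with
$\sigma^2<g/h$ and the exponential bound, this gives $\|\sigma\|\le C$.

It follows that $S=F_\mu+\mu I$ is bounded along the sequence. The solitons are
fixed points of $T_{\mu^{(k)}}$, so they satisfy \eqref{PS}.
Section~\ref{sec:comp} now provides an $n$-node soliton of frequency $\omega$.

We take the union of the exceptional sets over all $N$, $K$, $n$ and over
countably many intervals exhausting $(\omega_*,m)$. This completes the proof of
our main result.

\begin{theorem}\label{th:3}
Let the parameters be positive, with $3g^2<16m^2h$ and $\omega_*<m$.
\begin{enumerate}
\item[(i)] There is a set $\mathcal N\subset[\oc,\infty)$ of measure zero such
that, for every $\omega\in(\omega_*,m)\setminus\mathcal N$ and all integers
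$N\ne0$, $K$, and $n\ge0$, an $n$-node soliton exists.
\item[(ii)] If $v^2\ge m^2(27e^{-2}+16q^{-2})/128$, that is, if $\oc\ge m$,
then these solitons exist for every $\omega\in(\otn,m)$.
\item[(iii)] Fix $N\ne0$ and $[\omega_1,\omega_2]\subset(\omega_*,m)$. There is
a constant $C$ with the following property. For all $n$, $K$, and $\epsilon>0$,
and for all $\omega\in[\omega_1,\omega_2]$ outside a set of measure at most
$\epsilon$ (which may depend on $n$ and $K$), there is an $n$-node soliton with
\[
\omega Q/2\le E\le C\epsilon^{-1}(n+1)(n+1+|K|).
\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:2}, the hypothesis $\omega_*<m$ holds for all $e$ if
$gv^2>2m^2\tau^2$. It also holds for every $\tau$ if $e$ is small enough.

\section{Conclusion}\label{sec:VI}

We have shown that the vortex-Q-ball system has excited states with any number
of nodes and with any pair of winding numbers $N\ne0$ and $K$. This proves that
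the number of radial excitations is unlimited, as suggested in Ref.~\cite{LG}.
Theorems~\ref{th:1} and \ref{th:3} give matching energy bounds of order $n^2$
at fixed $K$ and of order $|K|$ at fixed $n$. The first of these is the growth
observed numerically in Ref.~\cite{LG}.

The range of frequencies depends on the gauge coupling itself, and not only on
the ratio $\tau$. At strong coupling our threshold is the thin-wall frequency
\eqref{param}. At weak coupling it approaches the ungauged value
$\omega_0<\otn$, so states of every order exist below the thin-wall frequency.
The trial layers of Sect.~\ref{sec:IV} indicate why. A shell that is thin
compared with the screening length $1/(ev)$ avoids most of the screening energy
of homogeneous matter.

The values $m=g=\tau=1$ and $v=2$ used in Ref.~\cite{LG} satisfy
$gv^2>2m^2\tau^2$ and give $\oc=(512/43)^{1/2}e$. For these values,
Theorem~\ref{th:3} applies to every frequency in $(\otn,1)$ when $e\ge0.29$,
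and to almost every such frequency for all $e$.

Several questions remain open. We have not shown that the null set
$\mathcal N$ is empty when $\oc<m$, or that the upper energy bound holds
uniformly in the frequency. We do not claim that solutions are absent for
$\omega\le\omega_*$. The uniqueness and the stability of the states are not
addressed here.

\end{document}
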